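\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\textup{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dw}{D_{\mathrm{w}}}
\newcommand{\Dc}{D_{\mathrm{c}}}
\newcommand{\De}{D_{\mathrm{e}}}
\newcommand{\aw}{\alpha_{\mathrm{w}}}
\newcommand{\aee}{\alpha_{\mathrm{e}}}
\newcommand{\rw}{\rho_{\mathrm{w}}}
\newcommand{\re}{\rho_{\mathrm{e}}}
\newcommand{\gw}{\gamma_{\mathrm{w}}}
\newcommand{\gc}{\gamma_{\mathrm{c}}}
\newcommand{\gee}{\gamma_{\mathrm{e}}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}

\title{Channel transport: flux bounds for all gating rates, diffusivities, and convex cross-sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The diffusive flux through a channel depends on how the channel is gated, on its shape, and on how the diffusivity changes at its entrances. Lawley recently proposed a formula for this flux, showed that it is exact in an asymptotic regime, and found by simulation that it is accurate elsewhere. We prove explicit upper and lower bounds on the exact flux which hold for all parameter values. The bounds allow any convex cross-section and any reversible Markov gate. They differ by at most a factor of $4/3$, and this constant is sharp. For a circular cylinder, the upper bound is Lawley's formula. We prove that its worst-case overestimate lies between $7\%$ and $10\%$, and that a rescaled formula always has error below $4.8\%$. For slit-shaped channels, Lawley's formula can be too small by an arbitrarily large factor.
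\end{abstract}

\tableofcontents

\section{Introduction}

Ion channels, nuclear pores, and insect tracheae all carry diffusing molecules through a passage whose permeability limits transport. Three things make the flux hard to compute. The passage may open and close at random, the flow near its ends is three-dimensional, and the diffusivity inside it may differ from the diffusivity outside.

Lawley \cite{L1} studied a model with all three features, building on Refs.~\cite{LMR,RLL,L2}. A channel of length $L$ and cross-section $a\Gamma$ joins a west half-space to an east half-space. The diffusivities in the west bulk, the channel, and the east bulk are $\Dw$, $\Dc$, and $\De$. The parameters $\aw,\aee\in[0,1]$ fix the interpretation of the multiplicative noise at the two entrances. A gate at the west entrance opens at rate $\lambda p_0$ and closes at rate $\lambda p_1$, where $p_0+p_1=1$. The quantity of interest is the mean flux $J$ from the far west, where the concentration is $c_\infty$, to the far east.

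To state the estimate of Ref.~\cite{L1} alongside our results, let $A$ be the area of $\Gamma$. For a rate $s\ge0$, put
\begin{align*}
\gw=\sqrt{\frac{sa^2}{\Dw}},\quad \gc=\sqrt{\frac{sL^2}{\Dc}},\quad \gee=\sqrt{\frac{sa^2}{\De}},
\end{align*}
and define $\rw=(L/a)(\Dw/\Dc)^{\aw}$ and $\re=(L/a)(\De/\Dc)^{\aee}$. Given a positive function $r(\gamma)$, which plays the role of an entrance resistance, let
\begin{align}
Z_r(s)&=r(\gw)+\frac{\rw}{A}\bigg[\frac{\tanh\gc}{\gc}+\frac{\operatorname{sech}^2\gc}{\re/(A\,r(\gee))+\gc\tanh\gc}\bigg],\label{eq:Z}\\
J[r]&=\frac{a\Dw c_\infty}{Z_r(0)+(p_1/p_0)Z_r(\lambda)},\label{eq:Jtwo}
\end{align}
where $\tanh(\gc)/\gc=1$ if $\gc=0$. Lawley's estimate is
\begin{align}\label{eq:rstar}
J_*=J[r_*],\qquad r_*(\gamma)=\frac{1}{2\pi C_0+\gamma A},
\end{align}
where $C_0$ is the capacitance of $\Gamma$, normalized to be $2/\pi$ for the unit disk. Ref.~\cite{L1} shows that $J_*/J\to1$ as $\min\{\rw,\re\}\to\infty$. Away from that limit the evidence for $J_*$ is numerical, and no parameters were found for which it fails. Since $J_*$ disagrees sharply with an earlier estimate \cite{BB}, it is important to know how far it can be trusted.

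In this paper, we bound the exact flux for every value of the parameters. Let $\Gamma$ be convex, let $W(\theta)$ be its width in the direction $\theta$, and define
\begin{align}\label{eq:rpm}
r_-(\gamma)=\frac1\pi\int_0^\pi\frac{\dd\theta}{2W(\theta)+\gamma A},\qquad
r_+(\gamma)=\frac{1}{A^2}\int_\Gamma\int_\Gamma\frac{e^{-\gamma|\y-\y'|}}{2\pi|\y-\y'|}\,\dd\y\,\dd\y'.
\end{align}
Set $J_+=J[r_-]$ and $J_-=J[r_+]$. Our first main result is
\begin{align}\label{eq:main1}
\tfrac34J_+\le J_-\le J\le J_+\qquad\text{for all parameters and all convex }\Gamma.
\end{align}
Neither bound requires the capacitance, which is unknown in closed form even for a square. The constant is sharp, in that the supremum of $J/J_-$ is $4/3$.

If $\Gamma$ is the unit disk, then $r_-(\gamma)=1/(4+\pi\gamma)=r_*(\gamma)$, and so $J_+=J_*$. Our second main result is
\begin{align}\label{eq:main2}
J\le J_*\le\tfrac{11}{10}J\qquad\text{for all parameters, if $\Gamma$ is the unit disk.}
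\end{align}
We also show that $11/10$ cannot be replaced by $1.07$. By \eqref{eq:main2}, the estimate $\frac{20}{21}J_*$ always has relative error at most $1/21<4.8\%$, and so it is better than $J_*$ in the worst case.

We prove \eqref{eq:main1} and \eqref{eq:main2} for any reversible Markov gate, with any finite number of open and closed states. For such gates, \eqref{eq:Jtwo} is replaced by \eqref{eq:Jgeneral} below. Finally, we show that $J/J_*$ is unbounded over rectangular cross-sections. Hence $J_*$, unlike $J_\pm$, is not uniformly accurate in the shape.

Section~\ref{sec:open} treats a channel without a gate and proves the geometric inequalities behind \eqref{eq:main1}. Section~\ref{sec:gated} adds the gate and proves \eqref{eq:main1} and \eqref{eq:main2}. Section~\ref{sec:asym} examines limiting regimes, including those which show that the constants are sharp or nearly so. Section~\ref{sec:disc} discusses related work. An inequality special to the disk is proved in Appendix~\ref{sec:app}.

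\section{\label{sec:open}Always open channel}

\subsection{Setup}

Let $\Gamma\subset\R^2$ be bounded, open, and convex. Measure lengths in units of $a$, put $\ell=L/a$, and write $\x=(x,\y)$ with $\y\in\R^2$. The west bulk is $\{x<0\}$, the channel is $(0,\ell)\times\Gamma$, and the east bulk is $\{x>\ell\}$. In these three regions, respectively, let
\begin{align*}
D=\Dw,\ \Dc,\ \De,\qquad \sigma=1,\ \ell/\rw,\ \re/\rw.
\end{align*}
The interface conditions of Ref.~\cite{L1} for a splitting probability $P$ say that $P$ and $\sigma\partial_xP$ are continuous across an open entrance. All walls are reflecting. As usual, we understand boundary value problems in the weak sense, among functions of finite energy.

For $\gamma\ge0$ and a function $v$ on a half-space, let
\begin{align*}
\DD_\gamma(v)=\int\big(|\nabla v|^2+\gamma^2v^2\big)\,\dd\x.
\end{align*}
Let $V_\gamma$ be the completion, in this norm, of the smooth compactly supported functions on the closed half-space. For $s\ge0$, let $H_s$ consist of the functions $u$ which lie in $V_{\gw}$ in the west bulk, in $H^1$ in the channel, and in $V_{\gee}$ in the east bulk, and whose traces agree on the east entrance. This is a Hilbert space with squared norm
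\begin{align*}
\EE_s(u)=\int\sigma\Big(|\nabla u|^2+\frac{sa^2}{D}u^2\Big)\,\dd\x.
\end{align*}
A function in $H_s$ may jump across the west entrance. We write $[u]=u(0^-,\cdot)-u(0^+,\cdot)\in L^2(\Gamma)$ for the jump. The always open channel only requires $s=0$, but the gate will require $s>0$ as well.

\subsection{Entrance resistance}

For a bounded function $f$ on $\Gamma$, define
\begin{align*}
E_\gamma(f)=\int_\Gamma\int_\Gamma f(\y)f(\y')\frac{e^{-\gamma|\y-\y'|}}{2\pi|\y-\y'|}\,\dd\y\,\dd\y',
\end{align*}
so that $r_+(\gamma)=E_\gamma(1/A)$. The kernel is the Neumann Green's function of $\gamma^2-\Delta$ in a half-space, with both points on the boundary. Therefore the potential $v_f\in V_\gamma$ generated by $f$ satisfies $\DD_\gamma(v_f,v)=\int_\Gamma fv$ for all $v\in V_\gamma$. In particular $\DD_\gamma(v_f)=E_\gamma(f)$, and the Cauchy--Schwarz inequality gives
\begin{align}\label{eq:trace}
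\Big(\int_\Gamma fv\Big)^2\le E_\gamma(f)\,\DD_\gamma(v),\qquad v\in V_\gamma.
\end{align}

We use two conditions on a positive function $r(\gamma)$.
\begin{itemize}
\item[(A)] For all bounded $f$ and all $\gamma\ge0$, we have $E_\gamma(f)\ge r(\gamma)(\int f)^2$.
\item[(B$_K$)] There is a bounded $f$, independent of $\gamma$, such that $\int f=1$, $A\int f^2\le K$, and $E_\gamma(f)\le Kr(\gamma)$ for all $\gamma\ge0$.
\end{itemize}
Taking $f=1/A$ shows that $r_+$ satisfies (B$_1$).

Condition (A) implies that
\begin{align}\label{eq:vgamma}
\text{there is }v_\gamma\in V_\gamma\text{ with }v_\gamma=1\text{ on }\Gamma\text{ and }\DD_\gamma(v_\gamma)\le1/r(\gamma).
\end{align}
Indeed, (A) says that the functional $v_f\mapsto\int f$ has norm at most $r(\gamma)^{-1/2}$ on the subspace formed by the potentials $v_f$. Its Riesz representative $v_\gamma$, in the closure of that subspace, satisfies $\int fv_\gamma=\DD_\gamma(v_f,v_\gamma)=\int f$ for every $f$. This gives \eqref{eq:vgamma}. The least value of $\DD_0(v)$ subject to $v=1$ on $\Gamma$ is $2\pi C_0$, so (A) also implies
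\begin{align}\label{eq:cap}
r(0)\le 1/(2\pi C_0).
\end{align}

\subsection{Two geometric inequalities}

We claim that
\begin{align}\label{eq:geom}
r_-\text{ satisfies (A)},\qquad\text{and}\qquad r_-\le r_+\le\tfrac43r_-.
\end{align}
The idea is to split $E_\gamma$ into one-dimensional energies along the chords of $\Gamma$.

For $\theta\in[0,\pi)$, let $\mathbf n$ be the unit vector in direction $\theta$ and let $\mathbf e$ be perpendicular to it. The line $\{\zeta\mathbf n+t\mathbf e:t\in\R\}$ meets $\Gamma$ in a chord of length $\chi(\zeta)$. Here $\zeta$ ranges over an interval of length $W=W(\theta)$, and $\int\chi\,\dd\zeta=A$. Write $\y'-\y$ in polar coordinates with a signed radius. The Jacobian cancels the factor $1/|\y-\y'|$, which leaves
\begin{align}\label{eq:chord}
E_\gamma(f)=\frac1{2\pi}\int_0^\pi\!\dd\theta\int\!\dd\zeta\iint f(\zeta\mathbf n+t\mathbf e)f(\zeta\mathbf n+t'\mathbf e)\,e^{-\gamma|t-t'|}\,\dd t\,\dd t'.
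\end{align}

We first prove (A). On a chord $[t_1,t_2]$, consider the measure $\nu=\frac12(\delta_{t_1}+\delta_{t_2}+\gamma\,\dd t)$. Its mass is $1+\gamma\chi/2$, and direct integration shows that
\begin{align*}
\int e^{-\gamma|t-t'|}\,\nu(\dd t')=1,\qquad t\in[t_1,t_2].
\end{align*}
The kernel $e^{-\gamma|t-t'|}$ is positive semidefinite. Apply the Cauchy--Schwarz inequality for this kernel to $f\,\dd t$ and $\nu$. It shows that the inner double integral in \eqref{eq:chord} is at least $M(\zeta)^2/(1+\gamma\chi(\zeta)/2)$, where $M(\zeta)$ is the integral of $f$ along the chord. A second application of Cauchy--Schwarz gives
\begin{align*}
\int\frac{M^2}{1+\gamma\chi/2}\,\dd\zeta\ge\frac{(\int M\,\dd\zeta)^2}{\int(1+\gamma\chi/2)\,\dd\zeta}=\frac{(\int f)^2}{W+\gamma A/2}.
\end{align*}
Integrating over $\theta$ proves (A) for $r_-$. The choice $f=1/A$ then gives $r_-\le r_+$.

We now prove that $r_+\le\frac43r_-$. If $f=1/A$, then the inner double integral in \eqref{eq:chord} is $2A^{-2}\int_0^\infty(\chi-t)_+e^{-\gamma t}\,\dd t$. Following Favard \cite{Fav}, we compare $\chi$ with a triangular profile. Put $T=2A/W$, and let
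\begin{align*}
m(t)=|\{\zeta:\chi(\zeta)>t\}|,\qquad m_\triangle(t)=W(1-t/T)_+.
\end{align*}
Both functions equal $W$ at $t=0$, and both have integral $A$. Since $\Gamma$ is convex, $\chi$ is concave. Hence $m$ is concave on $[0,t^*)$, where $t^*=\sup\chi$, and it vanishes afterwards. Concavity gives $A\ge Wt^*/2$, that is, $t^*\le T$. Thus $m-m_\triangle$ vanishes at $0$, is concave on $[0,t^*)$, and is nonpositive after $t^*$. It is therefore first nonnegative and then nonpositive. Since its integral is zero,
\begin{align*}
\int(\chi-t)_+\,\dd\zeta=\int_t^\infty m\le\int_t^\infty m_\triangle=A(1-t/T)_+^2.
\end{align*}
The integral over $\zeta$ in \eqref{eq:chord} is consequently at most $4I_2/W$, where
\begin{align*}
I_n=\int_0^1(1-t)^ne^{-\gamma Tt}\,\dd t.
\end{align*}
Integration by parts gives $3I_2+\gamma TI_3=1$. Both $1-t$ and $e^{-\gamma Tt}$ are nonincreasing, so Chebyshev's integral inequality with weight $(1-t)^2$ gives $I_3\ge\frac34I_2$. Hence $3I_2\le1/(1+\gamma T/4)$, and
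\begin{align*}
\frac{4I_2}{W}\le\frac43\cdot\frac{1}{W+\gamma A/2}.
\end{align*}
Integrating over $\theta$ completes the proof of \eqref{eq:geom}.

\subsection{Reduction to a one-dimensional problem}

For $\beta\in\R$ and $g\in H^1(0,1)$, define
\begin{align*}
\NN_r(\beta,g)=\frac{\beta^2}{r(\gw)}+\frac{A}{\rw}\int_0^1\big(g'^2+\gc^2g^2\big)\,\dd t+\frac{\re}{\rw}\frac{g(1)^2}{r(\gee)}.
\end{align*}
Then
\begin{align}\label{eq:network}
\min\{\NN_r(\beta,g):\beta-g(0)=1\}=1/Z_r(s).
\end{align}
To see this, put $\kappa=\re/(Ar(\gee))$. For fixed $g(0)$, the optimal $g$ is a multiple of $\cosh(\gc(1-t))+\kappa\sinh(\gc(1-t))/\gc$. The last two terms of $\NN_r$ then sum to $g(0)^2/z$, where
\begin{align*}
z=\frac{\rw}{A}\cdot\frac{1+\kappa\tanh(\gc)/\gc}{\kappa+\gc\tanh\gc}=Z_r(s)-r(\gw).
\end{align*}
Minimizing over $\beta$ gives \eqref{eq:network}. It follows from \eqref{eq:network} that $Z_r$ increases with $r$. It also follows, using \eqref{eq:geom}, that
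\begin{align}\label{eq:Zcompare}
Z_{r_-}\le Z_{r_+}\le\tfrac43Z_{r_-}.
\end{align}

We now compare $\NN_r$ with the three-dimensional energy. If $r$ satisfies (A), then for each $s\ge0$,
\begin{align}\label{eq:upper}
\text{there is }u\in H_s\text{ with }[u]=1\text{ and }\EE_s(u)\le1/Z_r(s).
\end{align}
Indeed, let $(\beta,g)$ attain \eqref{eq:network}. Take $u=\beta v_{\gw}$ in the west bulk, $u=g(x/\ell)$ in the channel, and $u=g(1)v_{\gee}$ in the east bulk. Then \eqref{eq:vgamma} gives $\EE_s(u)\le\NN_r(\beta,g)$.

If instead $r$ satisfies (B$_K$) with the function $f$, then
\begin{align}\label{eq:lower}
\EE_s(u)\ge\frac{1}{KZ_r(s)}\Big(\int_\Gamma f[u]\Big)^2\qquad\text{for all }u\in H_s.
\end{align}
Indeed, put $\beta=\int fu(0^-,\cdot)$ and $g(t)=\int fu(\ell t,\cdot)$. Apply \eqref{eq:trace} in the two bulks. In the channel, drop the transverse derivatives, and apply Cauchy--Schwarz on each cross-section using $\int f^2\le K/A$. This gives $\EE_s(u)\ge\NN_r(\beta,g)/K$. Since $\beta-g(0)=\int f[u]$, \eqref{eq:lower} follows from \eqref{eq:network}.

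\section{\label{sec:gated}Gated channel}

\subsection{Setup}

Let the gate be an irreducible, reversible Markov chain on a finite set, with generator $q=(q_{ij})$ and stationary distribution $(p_i)$. Let $O$ be the nonempty set of open states. Reversibility means that $q$ is symmetric for the inner product $\langle b,b'\rangle=\sum_ip_ib_ib_i'$. Hence $-q$ has an orthonormal basis of eigenvectors $\phi_k$ with eigenvalues $s_k$, where $\phi_0=1$, $s_0=0$, and $s_k>0$ for $k\ge1$.

Let $P_i(\x)$ be the probability that a particle starting at $\x$, with the gate in state $i$, escapes to infinity in the east bulk. In each of the three regions,
\begin{align}\label{eq:backward}
\frac{D}{a^2}\Delta P_i+\sum_jq_{ij}P_j=0.
\end{align}
Each $P_i$ tends to $0$ in the far west and to $1$ in the far east. The interface conditions hold at the east entrance for all $i$, and at the west entrance for $i\in O$. For $i\notin O$, both sides of the west entrance are reflecting. As in Ref.~\cite{L1}, the flux is
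\begin{align}\label{eq:Jdef}
J=2\pi C_0a\Dw c_\infty\mathcal P,\qquad\mathcal P=\sum_ip_i\int_\Gamma P_i(0^-,\y)\,\mu(\dd\y),
\end{align}
where $\mu$ is the harmonic measure of $\Gamma$ from infinity. A gate with a single state gives the always open flux $J^{\mathrm{open}}$.

\subsection{An exact variational formula}

Consider vectors of functions $U=(U_i)$ whose components $u_k=\langle U,\phi_k\rangle$ lie in $H_{s_k}$. Define
\begin{align*}
\EE(U)=\sum_k\EE_{s_k}(u_k)=\int\sigma\Big(\sum_ip_i|\nabla U_i|^2-\frac{a^2}{D}\langle U,qU\rangle\Big)\,\dd\x.
\end{align*}
We claim that
\begin{align}\label{eq:dirichlet}
J=a\Dw c_\infty\min\big\{\EE(U):[U_i]=1\text{ on }\Gamma\text{ for all }i\in O\big\}.
\end{align}

The constraint defines a closed affine subspace of a Hilbert space, and this subspace is nonempty by \eqref{eq:upper}. There is thus a unique minimizer $U$. It is characterized by
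\begin{align}\label{eq:weak}
\EE(U,U')=0\quad\text{whenever }[U_i']=0\text{ for all }i\in O.
\end{align}
Put $P_i=U_i+\mathbf 1_{x>0}$. The constraint says that $P_i$ is continuous across the west entrance for $i\in O$. Equation \eqref{eq:weak} is the weak form of \eqref{eq:backward} together with the flux conditions. So the $P_i$ are the splitting probabilities.

Let $h$ be the probability of hitting the west entrance from a point of the west bulk, and extend $h$ by zero to $x>0$. Then $[h]=1$. The normal derivative of $h$ is $2\pi C_0\mu$ on $\Gamma$ and zero on the rest of the plane $x=0$. Taking $U_i'=U_i-h$ in \eqref{eq:weak} gives
\begin{align*}
\EE(U)=\int_{x<0}\nabla u_0\cdot\nabla h\,\dd\x=2\pi C_0\int_\Gamma u_0(0^-,\y)\,\mu(\dd\y)=2\pi C_0\mathcal P.
\end{align*}
By \eqref{eq:Jdef}, this proves \eqref{eq:dirichlet}.

\subsection{Explicit flux formula}

For a positive function $r$, define
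\begin{align}\label{eq:Jgeneral}
J[r]=a\Dw c_\infty\min\bigg\{\sum_k\frac{\langle b,\phi_k\rangle^2}{Z_r(s_k)}:b_i=1\text{ for all }i\in O\bigg\}.
\end{align}
By Lagrange multipliers, the minimum is the sum of the entries of the inverse of the matrix $(\sum_kZ_r(s_k)\phi_k(i)\phi_k(j))_{i,j\in O}$. If state $0$ is the only open state, then
\begin{align}\label{eq:oneopen}
J[r]=\frac{a\Dw c_\infty}{\sum_k\phi_k(0)^2Z_r(s_k)},\qquad\text{and}\qquad\sum_k\phi_k(0)^2=\frac1{p_0}.
\end{align}
For the two-state gate, $s_1=\lambda$ and $\phi_1(0)^2=p_1/p_0$, which gives \eqref{eq:Jtwo}.

As another example, consider a gate of Hodgkin--Huxley type \cite{HH}, which is open when all of its $N$ independent two-state subunits are open. If each subunit has open probability $n$ and switching rate $\lambda$, then the denominator in \eqref{eq:oneopen} is
\begin{align*}
\sum_{j=0}^N\binom Nj\Big(\frac{1-n}{n}\Big)^jZ_r(j\lambda).
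\end{align*}

To confirm \eqref{eq:rstar}, put $G=2\pi C_0/A$, so that $Ar_*(\gamma)=1/(G+\gamma)$. Then \eqref{eq:Jtwo} gives
\begin{align*}
\frac{2\pi C_0a\Dw c_\infty}{J[r_*]}
&=\frac{G+p_0\gw}{p_0(G+\gw)}+G\rw\bigg[1+\frac{p_1}{p_0}\frac{\tanh\gc}{\gc}\\
&\qquad+\frac1{G\re}+\frac{(p_1/p_0)\operatorname{sech}^2\gc}{\re(G+\gee)+\gc\tanh\gc}\bigg],
\end{align*}
with the $\gamma$'s evaluated at $s=\lambda$. This is the reciprocal of the probability $\mathcal P_*$ of Ref.~\cite{L1}. For a general gate, we define $J_*=J[r_*]$, $J_+=J[r_-]$, and $J_-=J[r_+]$ by \eqref{eq:Jgeneral}.

\subsection{Flux bounds}

We claim that
\begin{align}\label{eq:transfer}
\text{(A) implies }J\le J[r],\qquad\text{and}\qquad\text{(B$_K$) implies }J\ge J[r]/K.
\end{align}

Assume (A). Let $u^{(k)}$ be the function in \eqref{eq:upper} for $s=s_k$, let $b$ attain \eqref{eq:Jgeneral}, and put
\begin{align*}
U_i=\sum_k\langle b,\phi_k\rangle\,\phi_k(i)\,u^{(k)}.
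\end{align*}
Then $[U_i]=b_i$, so $U$ is admissible in \eqref{eq:dirichlet}. Its energy is at most $\sum_k\langle b,\phi_k\rangle^2/Z_r(s_k)$, and hence $J\le J[r]$.

Now assume (B$_K$). Let $U$ attain \eqref{eq:dirichlet}, and put $b_i=\int f[U_i]$. Then $b_i=1$ for $i\in O$, and $\int f[u_k]=\langle b,\phi_k\rangle$. Summing \eqref{eq:lower} over $k$ gives $J\ge J[r]/K$. This proves \eqref{eq:transfer}.

Since $r_-$ satisfies (A) and $r_+$ satisfies (B$_1$), we obtain $J_-\le J\le J_+$. Further, \eqref{eq:Zcompare} and \eqref{eq:Jgeneral} give $J_-\ge\frac34J_+$. This proves \eqref{eq:main1}.

\subsection{Cylindrical channel}

If $\Gamma$ is the unit disk, then $W=2$, $A=\pi$, and $2\pi C_0=4$. Hence $r_-=r_*$, and \eqref{eq:main1} gives $J\le J_*$. For the other direction, we move some of the flux toward the rim. The function
\begin{align}\label{eq:f}
f(\y)=\frac1\pi\Big(\frac12+|\y|^2\Big)
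\end{align}
has $\int f=1$ and $A\int f^2=13/12<11/10$. We prove in Appendix~\ref{sec:app} that
\begin{align}\label{eq:disk}
(4+\pi\gamma)E_\gamma(f)\le\tfrac{11}{10}\qquad\text{for all }\gamma\ge0.
\end{align}
Thus $r_*$ satisfies (B$_{11/10}$), and \eqref{eq:transfer} proves \eqref{eq:main2}.

\section{\label{sec:asym}Flux asymptotics}

\subsection{Large $\min\{\rw,\re\}$}

The bounds give a rate for the limit established in Ref.~\cite{L1}. Suppose that there is one open state, and put $\delta=(1/\rw+1/\re)/(Gp_0)$. We claim that, for all switching rates,
\begin{align}\label{eq:rate}
J_+/J_-\le1+\delta/3,\qquad|J_*/J-1|\le\delta.
\end{align}

The function $t\mapsto t/(1+\gamma At)$ is concave and increasing. Jensen's inequality and \eqref{eq:cap} therefore give
\begin{align*}
r_-(\gamma)\le\frac{r_-(0)}{1+\gamma Ar_-(0)}\le r_*(\gamma)\le\frac1{AG}.
\end{align*}
Hence $0\le r_*-r_-\le1/(AG)$, and by \eqref{eq:geom}, $0\le r_+-r_-\le1/(3AG)$. By \eqref{eq:Z}, increasing $r$ by at most $\eps$ increases $Z_r$ by at most $\eps(1+\rw/\re)$. The denominator in \eqref{eq:oneopen} then increases by at most $\eps(1+\rw/\re)/p_0$, and this denominator is at least $Z_r(0)\ge\rw/A$. This gives the first inequality in \eqref{eq:rate}. It also shows that both $J$ and $J_*$ lie in $[J_+/(1+\delta),J_+]$, which gives the second.

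\subsection{Fast switching}

Ref.~\cite{L1} observes that $J_*$ tends to its always open value under fast switching. The same is true of the exact flux. If $q$ is replaced by $\omega q$, then we claim that
\begin{align}\label{eq:fast}
J\text{ is nondecreasing in }\omega,\qquad\text{and}\qquad\lim_{\omega\to\infty}J=J^{\mathrm{open}}.
\end{align}

Monotonicity is immediate from \eqref{eq:dirichlet}. Taking every $U_i$ equal to the always open minimizer shows that $J\le J^{\mathrm{open}}$. The minimizers thus have bounded energy. For $k\ge1$, it follows that $u_k$ is bounded in $H^1$ and tends to zero in $L^2$, so $[u_k]\to0$ in $L^2(\Gamma)$ by the trace inequality. The constraint then forces $[u_0]\to1$. Every weak limit point of $u_0$ in $H_0$ is therefore admissible for the always open problem. Weak lower semicontinuity of $\EE_0$ gives $\liminf J\ge J^{\mathrm{open}}$.

\subsection{\label{sec:triangle}Thin triangular cross-section}

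We now show that the supremum of $J/J_-$ is $4/3$. If the three diffusivities are equal, then $\rw=\re=\ell$, $\gw=\gee$, and $\gc=\ell\gw$. Hence \eqref{eq:Z} gives
\begin{align}\label{eq:short}
\lim_{\ell\to0}Z_r(s)=2r(\gw).
\end{align}
Take an always open channel with equal diffusivities, and let $f$ be bounded with $\int f=1$. Apply \eqref{eq:transfer} with $K=A\int f^2$ and $r(\gamma)=E_\gamma(f)/K$. By \eqref{eq:short},
\begin{align}\label{eq:ratio}
\liminf_{\ell\to0}J/J_-\ge E_0(1/A)/E_0(f).
\end{align}

Let $\Gamma=\{(y,z):0<y<1,\ 0<z<\eps y\}$. Given a bounded $f_1$ on the triangle with $\eps=1$, put $f_\eps(y,z)=f_1(y,z/\eps)/\eps$. The autocorrelation $S$ of $f_1$ is continuous and has compact support. Hence, as $\eps\to0$,
\begin{align*}
\frac{\pi E_0(f_\eps)}{\ln(1/\eps)}=\frac{1}{2\ln(1/\eps)}\iint\frac{S(y,z)\,\dd y\,\dd z}{\sqrt{y^2+\eps^2z^2}}\to\int S(0,z)\,\dd z=\int_0^1\Big(\int f_1\,\dd z\Big)^2\dd y.
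\end{align*}
For the uniform density, the limit is $\int_0^1(2y)^2\,\dd y=4/3$. For $f_1=\mathbf 1_{y>y_0}/((1-y_0)y)$, it is $1/(1-y_0)$. Letting $\eps\to0$ and then $y_0\to0$ in \eqref{eq:ratio} proves the claim.

\subsection{Slit-shaped cross-section}

We next show that $J/J_*$ is unbounded. Let $\Gamma=(0,1)\times(0,\eps)$, and put $\Lambda=\ln(1/\eps)$. Then
\begin{align*}
r_-(\gamma)=\frac2\pi\int_0^{\pi/2}\frac{\dd\theta}{2\sin\theta+2\eps\cos\theta+\gamma\eps}.
\end{align*}
Since $\sin\theta\le\theta$, we have $r_-(0)\ge\Lambda/\pi$, and so $2\pi C_0\le\pi/\Lambda$ by \eqref{eq:cap}. At $\gamma=1/(\eps\Lambda)$, this gives $r_*(\gamma)\ge\Lambda/(\pi+1)$. At the same $\gamma$, the bound $\sin\theta\ge2\theta/\pi$ gives
\begin{align*}
r_+(\gamma)\le\tfrac43r_-(\gamma)\le\tfrac23\ln(1+2\Lambda).
\end{align*}
Take equal diffusivities and a two-state gate with $\sqrt{\lambda a^2/\Dw}=\gamma$. By \eqref{eq:Jtwo} and \eqref{eq:short}, $J_-/J_*\to r_*(\gamma)/r_+(\gamma)$ as $\ell\to0$ and $p_0\to0$. Hence, for small enough $\ell$ and $p_0$,
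\begin{align*}
\frac{J}{J_*}\ge\frac{\Lambda}{3\ln(1+2\Lambda)},
\end{align*}
which diverges as $\eps\to0$. This does not contradict Ref.~\cite{L1}, which assumes that $G$ is of order one. It shows that the assumption cannot be dropped for $J_*$, whereas \eqref{eq:main1} does not need it.

\subsection{Short cylinder with slow interior diffusion}

Finally, we show that $J_*/J$ can exceed $1.07$ for a cylinder with a two-state gate. Take $\aw=\aee=1$, $\Dw=\De=\lambda a^2$, and $\Dc=4\ell\Dw$. Then $\rw=\re=1/4$. At $s=\lambda$, we have $\gw=\gee=1$ and $\gc^2=\ell/4$, so
\begin{align}\label{eq:Zexample}
\lim_{\ell\to0}Z_{r_*}(\lambda)=\frac2\pi\Big(\frac{\pi}{4+\pi}+\frac18\Big)<\frac2\pi\cdot0.565.
\end{align}
If $u\in H_\lambda$ and $[u]=1$, then $U_i=u\,\phi_1(i)/\phi_1(0)$ is admissible in \eqref{eq:dirichlet}, with energy $(p_0/p_1)\EE_\lambda(u)$. Therefore
\begin{align}\label{eq:example}
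\liminf_{p_0\to0}\frac{J_*}{J}\ge\frac{1}{Z_{r_*}(\lambda)\,\EE_\lambda(u)}.
\end{align}

To construct $u$, use oblate spheroidal coordinates on a half-space. The distance to the boundary plane is $\xi\eta$, and $|\y|^2=(1+\xi^2)(1-\eta^2)$, where $\xi>0$ and $0<\eta<1$. Let
\begin{align*}
v=b_0e^{-4\xi/3}+b_2\frac{3\eta^2-1}{2}e^{-3\xi},\qquad b_0=0.76,\quad b_2=0.14.
\end{align*}
Then
\begin{align*}
\DD_1(v)&=2\pi\int_0^\infty\!\!\int_0^1\big[(1+\xi^2)v_\xi^2+(1-\eta^2)v_\eta^2+(\xi^2+\eta^2)v^2\big]\,\dd\eta\,\dd\xi\\
&=2\pi\Big(\frac{833}{768}b_0^2+\frac4{65}b_0b_2+\frac{1013}{1890}b_2^2\Big)<2\pi\cdot0.6436,\\
\int_\Gamma(1-v)^2&=\pi\Big[\Big(1-b_0-\frac{b_2}4\Big)^2+\frac3{16}b_2^2\Big]=0.0457\,\pi.
\end{align*}
Let $u=v/2$ in the west bulk and $u=-v/2$ in the east bulk. In the channel, interpolate linearly in $x$ from $v|_\Gamma/2-1$ to $-v|_\Gamma/2$. Then $[u]=1$. Since $v|_\Gamma$ is a polynomial in $\y$, the transverse derivatives contribute only $O(\ell^2)$ to the energy of the channel. Hence
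\begin{align*}
\lim_{\ell\to0}\EE_\lambda(u)=\frac12\DD_1(v)+4\int_\Gamma(1-v)^2<\frac\pi2\cdot1.653.
\end{align*}
By \eqref{eq:Zexample}, the right side of \eqref{eq:example} exceeds $1/(0.565\cdot1.653)>1.07$ for small $\ell$.

\section{\label{sec:disc}Discussion}

We have bounded the flux through a gated channel uniformly in the length of the channel, its convex cross-section, the diffusivities, the noise conventions, and the rates of the gate. For the cylinder, the bounds prove the accuracy that Lawley \cite{L1} observed in simulations, and they fix the sign of the error. The same proofs of \eqref{eq:main1} and \eqref{eq:main2} apply to the tube with an absorbing east end studied in Ref.~\cite{L2}. One imposes $u=0$ at that end and $g(1)=0$ in $\NN_r$, which amounts to setting $\re=\infty$ in \eqref{eq:Z}.

The model and the one-dimensional structure of \eqref{eq:Z} are from Refs.~\cite{L1,L2}. Bounding the resistance of an ungated tube by imposing either constant potential or constant flux at its ends goes back to Rayleigh \cite{Ray}; see Ref.~\cite{Lau} for a modern treatment. The function $r_+$ is the constant-flux approximation of Shoup, Lipari, and Szabo \cite{SLS}. Expressing a gated rate through ungated quantities evaluated at the relaxation rates of the gate is due to Szabo and coworkers \cite{SSNM,ZS}. The change of variables in \eqref{eq:chord} is the planar Blaschke--Petkantschin formula \cite{San}. To our knowledge, the inequalities \eqref{eq:geom} and \eqref{eq:disk} and the resulting flux bounds are new.

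Grebenkov and Maurette \cite{GM} studied the related problem of a partially reactive flat patch without a gate. They bounded the relative error of the sigmoidal approximation to its reactive capacitance by a shape constant, which in our notation is $2\pi C_0r_+(0)-1$. By \eqref{eq:cap} and \eqref{eq:geom}, this constant is at most $1/3$ for every convex patch. The triangles of section~\ref{sec:triangle} show that $1/3$ is its supremum, since $2\pi C_0\ge1/E_0(f)$ whenever $\int f=1$, by \eqref{eq:trace}.

Our results also settle, within this model, the disagreement between $J_*$ and the estimate $J_{2017}$ of Berezhkovskii and Bezrukov \cite{BB}. Consider a cylinder between identical bulks. As noted in Ref.~\cite{L1}, $J_{2017}\to2a\Dw c_\infty p_0$ as $L\to0$. Hence \eqref{eq:main2} gives
\begin{align*}
\liminf_{L\to0}\frac{J}{J_{2017}}\ge\frac{10}{11}\cdot\frac{4+\pi\gw}{4+\pi p_0\gw},\qquad\gw=\sqrt{\lambda a^2/\Dw},
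\end{align*}
which is arbitrarily large for a fast gate that is rarely open. Moreover, \eqref{eq:fast} shows that the exact flux does reach the always open flux under fast switching.

Some questions remain. We have placed the supremum of $J_*/J$ for the cylinder in $(1.07,1.1]$, but we have not found its value. We also do not know the best constant in $J_+\le\frac43J$. Nonconvex cross-sections and irreversible gates are not covered by our bounds.

\appendix

\section{\label{sec:app}Proof of the disk inequality}

We prove \eqref{eq:disk}. A sign argument reduces the inequality for all $\gamma$ to the evaluation of two series at the single value $\gamma=4/\pi$.

\subsection{Autocorrelation}

For $f$ in \eqref{eq:f}, extended by zero, and a unit vector $\mathbf e$, let
\begin{align*}
R(t)=\pi^2\int f(\y-t\mathbf e)f(\y+t\mathbf e)\,\dd\y,\qquad t\ge0.
\end{align*}
Then $R\ge0$, and $R(t)=0$ for $t\ge1$. For $t<1$, integrate first along the line parallel to $\mathbf e$ at offset $\zeta$. With $h=\sqrt{1-\zeta^2}>t$, this line contributes
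\begin{align*}
\tfrac92(h-t)-4(h-t)^2(h+2t)+\tfrac{16}{15}(h-t)^3(h^2+3ht+t^2).
\end{align*}
Integrating over $|\zeta|<\sqrt{1-t^2}$ gives
\begin{align}
R(t)&=\big(\tfrac{13}6+8t^2\big)\arccos t-t\big(\tfrac{41}6+\tfrac{22}9t^2+\tfrac89t^4\big)\sqrt{1-t^2},\nonumber\\
R'(t)&=16t\arccos t-\big(9+\tfrac{32}3t^2+\tfrac{16}3t^4\big)\sqrt{1-t^2}.\label{eq:Rprime}
\end{align}
Put $\tau=2\gamma$ and $I(\tau)=\int_0^1R(t)e^{-\tau t}\,\dd t$. In polar coordinates, $E_\gamma(f)=2I(\tau)/\pi^2$. The left side of \eqref{eq:disk} is therefore
\begin{align*}
F(\tau)=\frac{8+\pi\tau}{\pi^2}I(\tau).
\end{align*}
For $\tau>0$, we have
\begin{align*}
\Phi(\tau):=\frac{1.1-F(\tau)}{\tau}=-\int_0^\infty B(t)e^{-\tau t}\,\dd t,\quad\text{where }B(t)=\frac{R(t)}\pi+\frac8{\pi^2}\int_0^tR-1.1.
\end{align*}
By continuity of $F$ at $0$, it suffices to show that $\Phi(\tau)>0$ for all $\tau>0$.

We will need the moments $M_n=\int_0^1t^nR(t)\,\dd t$. Let $Y_k=\int_0^1t^k\sqrt{1-t^2}\,\dd t$, so that $Y_1=1/3$, $Y_2=\pi/16$, and $Y_{k+2}=\frac{k+1}{k+4}Y_k$. Integrating by parts and using \eqref{eq:Rprime} gives
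\begin{align}\label{eq:moments}
M_n=\frac{Y_{n+1}}{n+1}\Big(9+\frac{16}{n+3}-\frac{24}{n+5}-\frac{40}{n+7}\Big).
\end{align}
In particular, $M_0=401/315$ and $M_1=\pi/8$.

\subsection{Sign pattern}

Write $\sqrt{1-t^2}=1-\sum_{n\ge1}e_nt^{2n}$, where $e_n$ is positive and decreasing. Then $t\arcsin t=\sum_{n\ge1}\frac{2n}{2n-1}e_nt^{2n}$. For $n\ge3$, the coefficient of $t^{2n}$ in \eqref{eq:Rprime} is
\begin{align*}
9e_n+\tfrac{32}3e_{n-1}+\tfrac{16}3e_{n-2}-\tfrac{32n}{2n-1}e_n\ge\big(25-\tfrac{96}5\big)e_n>0.
\end{align*}
Hence, for $0\le t<1$,
\begin{align*}
R(t)=\tfrac{13\pi}{12}-9t+4\pi t^2-\tfrac{133}{18}t^3-\tfrac{37}{120}t^5+\cdots,
\end{align*}
and therefore
\begin{align*}
\pi B(t)=-\tfrac\pi{60}-\tfrac13t+\big(4\pi-\tfrac{36}\pi\big)t^2+\tfrac{59}{18}t^3-\tfrac{133}{9\pi}t^4-\tfrac{37}{120}t^5-\tfrac{37}{90\pi}t^6+\cdots.
\end{align*}
In both series, every omitted coefficient is nonnegative. The coefficients of $B$ thus change sign three times. By Descartes' rule of signs for power series \cite[Part V]{PS}, $B$ has at most three zeros in $(0,1)$, counted with multiplicity.

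Now $B(0)<0$, and $B(t)=8M_0/\pi^2-1.1<0$ for $t\ge1$. So the number of zeros is even. The displayed terms alone give $\pi B(0.4)>0.07$ and $\pi B(0.75)>0.11$. Hence there are $t_1<0.4$ and $t_2>0.75$ such that $B>0$ on $(t_1,t_2)$ and $B\le0$ elsewhere.

\subsection{Reduction to one value}

Let $\tau_0=8/\pi$. We show below that
\begin{align}\label{eq:check}
\Phi(\tau_0)>0,\qquad\bar t:=-\Phi'(\tau_0)/\Phi(\tau_0)\in(0.4,0.75).
\end{align}
Assume \eqref{eq:check}, and fix $\tau>0$. Let $l$ be the affine function that agrees with the convex function $e^{-(\tau-\tau_0)t}$ at $t_1$ and $t_2$. The difference $e^{-(\tau-\tau_0)t}-l(t)$ is nonpositive on $[t_1,t_2]$ and nonnegative elsewhere. Its product with $-B$ is therefore nonnegative, and so
\begin{align*}
\Phi(\tau)\ge-\int_0^\infty B(t)\,l(t)\,e^{-\tau_0t}\,\dd t=\Phi(\tau_0)\,l(\bar t).
\end{align*}
This is positive, since $\bar t\in(t_1,t_2)$ and $l$ is positive at $t_1$ and $t_2$.

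It remains to verify \eqref{eq:check}. With $a_n=M_n\tau_0^n/n!$, we have
\begin{align*}
I(\tau_0)=\sum_{n\ge0}(-1)^na_n,\qquad\tau_0I'(\tau_0)=\sum_{n\ge1}(-1)^nna_n.
\end{align*}
Formula \eqref{eq:moments} gives the following values, each to within $10^{-7}$.
\begin{center}
\begin{tabular}{rl|rl|rl}
$n$&$a_n$&$n$&$a_n$&$n$&$a_n$\\\hline
0&1.2730159&5&0.0480600&10&0.0000512\\
1&1&6&0.0151664&11&0.0000099\\
2&0.6235238&7&0.0042478&12&0.0000018\\
3&0.3152215&8&0.0010695&13&0.0000003\\
4&0.1330281&9&0.0002446&&
\end{tabular}
\end{center}
Since $M_{n+1}\le M_n$, we have $(n+1)a_{n+1}\le\tau_0a_n$. The tails of both series are thus alternating with decreasing terms, and each is smaller than $2\times10^{-6}$ in absolute value. Summing the table gives
\begin{align*}
0.67806<I(\tau_0)<0.67808,\qquad0.33875<-\tau_0I'(\tau_0)<0.33878.
\end{align*}
Now $F(\tau_0)=16I(\tau_0)/\pi^2$ and $\tau_0F'(\tau_0)=8(I(\tau_0)+2\tau_0I'(\tau_0))/\pi^2$. Hence
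\begin{align*}
0.00073<1.1-F(\tau_0)<0.00078,\qquad0.00040<\tau_0F'(\tau_0)<0.00048.
\end{align*}
It follows that $\Phi(\tau_0)>0$, and that
\begin{align*}
\bar t=\frac\pi8\Big(1+\frac{\tau_0F'(\tau_0)}{1.1-F(\tau_0)}\Big)\in(0.59,0.66).
\end{align*}
This proves \eqref{eq:check}, and with it \eqref{eq:disk}.

\end{document}
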